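\documentclass[notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{theorem*}{Theorem}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\MR}{\operatorname{MR}}

\begin{document}

\title{A Short Proof of Polynomial Counting in Uncountably Categorical Pseudofinite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Van Abel proved that in an uncountably categorical ultraproduct of finite structures, the size of a definable set is a rational polynomial in the size of any strongly minimal set. The degree is the Morley rank, and the polynomial depends definably on the parameters. We prove this by one induction on Morley rank, using only the textbook theory of Baldwin and Lachlan. Finiteness, definability and additivity of Morley rank, on which the original proof relies, become corollaries.
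\end{abstract}

This note concerns exact counting in ultraproducts of finite structures. A definable set $X$ in such an ultraproduct is itself an ultraproduct of finite sets, and their sizes determine a nonstandard integer $|X|$, the \emph{pseudofinite cardinality} of $X$.

Pillay \cite[Theorem 1.1]{pillay} showed that in a strongly minimal pseudofinite structure $D$, each $|X|$ is an integer polynomial in $|D|$, and he suggested that this should extend to $\aleph_1$-categorical theories. The extension is due to Van Abel, who also showed that it requires rational coefficients \cite[Theorem 4.1 and Example 5.1]{vanabel}. We reprove it as Theorem \ref{main}:

\begin{theorem*}[Van Abel]
Let $T$ be an uncountably categorical $L$-theory, and let $\theta(v,\bar w)$ and $\varphi(\bar x,\bar y)$ be $L$-formulas. There are $F_1,\ldots,F_r \in \mathbb{Q}[t]$ and $L$-formulas $\pi_1(\bar y,\bar w),\ldots,\pi_r(\bar y,\bar w)$ with the following property. If $M \models T$ is an ultraproduct of finite structures, $D = \theta(M,\bar d)$ is strongly minimal, and $\bar b \in M^{|\bar y|}$, then $|\varphi(M,\bar b)| = F_i(|D|)$ for some $i$. For each $i$, this equation holds exactly when $M \models \pi_i(\bar b,\bar d)$, and in that case $\deg F_i$ is the Morley rank of $\varphi(M,\bar b)$.
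\end{theorem*}

The only earlier proof that we know is Van Abel's. It draws on the finiteness and definability of Morley rank, on an additivity lemma for the rank, and on two results of Zil'ber \cite{zilberpaper}: the existence of stratifications, and a rank inequality for them. It makes the stratifications uniform in families, treats one variable in three stages while tracking the defining formulas, and then runs a second induction on the number of variables.

Two changes shorten this considerably. First, we say that a polynomial counts a set if a single first-order sentence about the parameters forces the count in every finite structure. With this definition the induction handles one set at a time, in any number of variables. Uniformity, both in the parameters and across ultraproducts, comes from one use of compactness at the end. Second, we cover a set by smaller ones only near its generic point. Such a cover can be read off from one isolated type, and the double count that it gives also computes the Morley rank. None of the rank theorems listed above is then needed.

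Several ideas come from earlier work. Double counting over a family of sets indexed by $D$ is the core of Van Abel's proof, and it remains the core of ours. Lemma \ref{cover} is a local form of Zil'ber's stratification lemma \cite[Lemma 1]{zilberpaper}, which we prove by a standard argument with prime models. The last step of Proposition \ref{count} adapts the usual proof of the rank inequality for fibers; compare \cite[Lemma 3.6]{vanabel}. Pillay \cite{pillay} obtains definability in the strongly minimal case by finding one formula in the type of the parameters and applying compactness, and our definition is designed around that step. Counting polynomials go back to Zil'ber's work on totally categorical theories \cite{zilberbook}.

\section{Notation}

Throughout, $T$ is a complete $L$-theory with infinite models and $\C$ is a monster model of $T$. The language $L(\C)$ has a new constant for each element of $\C$. A \emph{definable set} is a subset of some $\C^n$ defined by an $L(\C)$-formula. We write $\varphi(A,\bar b)$ for the set of solutions of $\varphi(\bar x,\bar b)$ in $A^{|\bar x|}$. For $R \subseteq X \times D$ and $e \in D$, the \emph{fiber} $R_e$ is $\{\bar a \in X : (\bar a,e) \in R\}$.

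Morley rank is written $\MR$, and we put $\MR(\emptyset) = \deg 0 = -\infty$. The rank of a finite union is the maximum of the ranks, and the nonempty finite sets are those of rank $0$. We also use the following elementary properties of a definable set $X$ of ordinal rank $\alpha$; see \cite[Section 6.2]{tz}.
\begin{itemize}
\item[(R1)] $X$ is a finite disjoint union of definable sets of rank $\alpha$ and Morley degree $1$. If $X$ has degree $1$ and $Y \subseteq X$ is definable, then exactly one of $Y$ and $X \setminus Y$ has rank $\alpha$.
\item[(R2)] For any small set $N$, some point of $X$ lies in no $N$-definable set of rank less than $\alpha$.
\item[(R3)] For an ordinal $\beta$, we have $\beta < \alpha$ if and only if $X$ has infinitely many pairwise disjoint definable subsets of rank exactly $\beta$.
\end{itemize}

\section{Pseudofinite Cardinality}

A \emph{pseudofinite ultraproduct} is a structure $M = \prod_{\lambda \to \mathcal{U}} M_\lambda$ with each $M_\lambda$ finite. If $\bar b = (\bar b_\lambda)_{\lambda \to \mathcal{U}}$, then $|\varphi(M,\bar b)|$ is the element $(|\varphi(M_\lambda,\bar b_\lambda)|)_{\lambda \to \mathcal{U}}$ of the ultrapower $\mathbb{R}^\star$. We will not need ultraproducts again until the last step of the proof, since we count directly in finite structures.

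In this section we assume that $T$ is \emph{pseudofinite}, meaning that each of its consequences has a finite model. We fix a strongly minimal set $D = \theta(\C,\bar d)$.

\begin{definition}
A statement about a finite $L(\C)$-structure $A$ holds \emph{for almost all $A$} if there is an $L(\C)$-sentence, true in $\C$, in all of whose finite models the statement holds.
\end{definition}

The conjunction of finitely many such statements again holds for almost all $A$. The notion is never vacuous: if $\C \models \sigma(\bar c)$ with $\sigma$ an $L$-formula and the entries of $\bar c$ distinct, then $\exists \bar z\, \sigma(\bar z)$ has a finite model, which expands to a model of $\sigma(\bar c)$.

For a definable set $X$, let $X(A)$ be the set defined in $A$ by a formula for $X$. Two formulas for $X$ give the same set for almost all $A$, so the choice will not matter. Likewise, any first-order fact about definable sets, such as ``$X$ has at least $m$ elements'', holds for almost all $A$.

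\begin{definition}
A polynomial $F \in \mathbb{Q}[t]$ \emph{counts} a definable set $X$ if $|X(A)| = F(|D(A)|)$ for almost all $A$. If there is such an $F$, then $X$ is \emph{counted}.
\end{definition}

\begin{lemma}
\label{basic}
\begin{enumerate}
\item A counted set $X$ is counted by a unique polynomial $P_X$. If $X \neq \emptyset$, then $P_X$ has a positive leading coefficient.
\item A finite set is counted by the constant equal to its size.
\item If $X$ and $Y$ are disjoint and counted, then $P_X + P_Y$ counts $X \cup Y$, and its degree is $\max(\deg P_X, \deg P_Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $m$ we have $|D(A)| > m$ for almost all $A$. So if $H \in \mathbb{Q}[t]$ is nonzero, then for almost all $A$ the number $H(|D(A)|)$ is nonzero and has the sign of the leading coefficient of $H$. Applying this to the difference of two counting polynomials, and then to $P_X$, gives (1). Having a given finite size and being a disjoint union are first-order facts. This gives (2) and (3), since by (1) leading terms cannot cancel.
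\end{proof}

Next we restate the definition without constants. Call an $L$-formula $\pi(\bar y,\bar w)$ a \emph{certificate of $F$ for $\varphi(\bar x,\bar y)$} if
\[
A \models \pi(\bar b',\bar d') \quad\Longrightarrow\quad |\varphi(A,\bar b')| = F(|\theta(A,\bar d')|)
\]
for every finite $L$-structure $A$ and all tuples $\bar b', \bar d'$ from $A$. This condition does not involve $\C$ or $\bar d$.

\begin{lemma}
\label{cert}
A polynomial $F$ counts $\varphi(\C,\bar b)$ if and only if $(\bar b,\bar d)$ satisfies some certificate of $F$ for $\varphi$.
\end{lemma}
\begin{proof}
If $(\bar b,\bar d)$ satisfies a certificate $\pi$, then the sentence $\pi(\bar b,\bar d)$ witnesses that $F$ counts $\varphi(\C,\bar b)$. Conversely, let $\sigma(\bar c)$ be a witnessing sentence, where $\sigma(\bar z)$ is an $L$-formula and $\bar c$ is a list of distinct elements that includes the entries of $\bar b$ and $\bar d$. Let $\bar z_b$ and $\bar z_d$ be the tuples of variables corresponding to $\bar b$ and $\bar d$, and put
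\[
\pi(\bar y,\bar w) := \exists \bar z\, \big(\sigma(\bar z) \wedge \bar y = \bar z_b \wedge \bar w = \bar z_d\big).
\]
Then $\C \models \pi(\bar b,\bar d)$. If $A$ is finite and $A \models \pi(\bar b',\bar d')$, interpret $\bar c$ by a witness for $\bar z$ and the other new constants arbitrarily. This gives a finite model of $\sigma(\bar c)$ in which $\bar b,\bar d$ name $\bar b',\bar d'$, so the required equation holds.
\end{proof}

All of our counting is done by the next lemma.

\begin{lemma}
\label{double}
Let $X$ and $R \subseteq X \times D$ be definable, and let $k \geq 1$ be an integer. Suppose that every point of $X$ lies in $R_e$ for exactly $k$ elements $e \in D$, and that every $R_e$ is counted. Then a single polynomial $G$ counts $R_e$ for all $e$ outside a finite set $E \subseteq D$. Moreover $X$ is counted, and
\begin{equation}
\label{eq}
k P_X = (t - |E|)\, G + \sum_{e \in E} P_{R_e}. \tag{$*$}
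\end{equation}
\end{lemma}
\begin{proof}
Let $\rho(\bar x,v,\bar c)$ define $R$. Choose $e_0 \in D$ not algebraic over $\bar c\bar d$, and let $G = P_{R_{e_0}}$. By Lemma \ref{cert}, $(e_0,\bar c,\bar d)$ satisfies a certificate $\pi$ of $G$ for $\rho$. The set of $e \in D$ with $\C \models \pi(e,\bar c,\bar d)$ contains $e_0$, so it is infinite, and hence its complement $E$ in $D$ is finite. By Lemma \ref{cert} again, $G$ counts $R_e$ for all $e \in D \setminus E$.

For almost all $A$ the following hold, where $q = |D(A)|$.
\begin{itemize}
\item $R(A) \subseteq X(A) \times D(A)$, and each point of $X(A)$ occurs in exactly $k$ pairs of $R(A)$.
\item The constants $e \in E$ name distinct elements of $D(A)$, and the fibers of $R(A)$ over them have sizes $P_{R_e}(q)$.
\item Every other element of $D(A)$ satisfies $\pi(v,\bar c,\bar d)$. As $\pi$ is a certificate, the fiber over such an element has size $G(q)$.
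\end{itemize}
Counting $R(A)$ in two ways gives $k|X(A)| = (q - |E|)G(q) + \sum_{e \in E} P_{R_e}(q)$.
\end{proof}

\section{Uncountably Categorical Theories}

From now on $T$ is uncountably categorical. As usual this includes the convention that $L$ is countable. Both assumptions enter only through the following standard fact, so our proofs apply in any language to a theory with these three properties.

\begin{fact}[Morley; Baldwin and Lachlan \cite{bl}; see {\cite[Chapter 5 and Section 6.2]{tz}}]
\label{blfact}
\leavevmode
\begin{enumerate}
\item $T$ is totally transcendental. Thus every nonempty definable set has ordinal Morley rank, and every small $B \subseteq \C$ lies in a model $N' \prec \C$ whose elements all have isolated types over $B$.
\item $T$ has no Vaughtian pairs: if $N \prec N' \prec \C$ and $N \neq N'$, then every infinite $N$-definable subset of $\C$ meets $N' \setminus N$.
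\item $T$ eliminates the quantifier $\exists^\infty$.
\end{enumerate}
\end{fact}

We use it to produce the relations required by Lemma \ref{double}.

\begin{lemma}
\label{cover}
Let $D \subseteq \C$ be strongly minimal, and let $X$ be a definable set of rank $\alpha > 0$ and degree $1$. There are an integer $k \geq 1$ and definable sets $X_0 \subseteq X$ and $R \subseteq X_0 \times D$ such that
\begin{enumerate}
\item $\MR(X \setminus X_0) < \alpha$,
\item every point of $X_0$ lies in $R_e$ for exactly $k$ elements $e \in D$, and
\item $\MR(R_e) < \alpha$ for every $e \in D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N \prec \C$ be a small model over which $X$ and $D$ are defined, and choose $\bar a \in X$ as in (R2). Since $\alpha > 0$, the tuple $\bar a$ is not contained in $N$. By (R1), every $N$-definable subset of $X$ that omits $\bar a$ has rank less than $\alpha$.

By Fact \ref{blfact}(1) and (2), some element of $D \setminus N$ has an isolated type over $N\bar a$. Let $\rho(\bar a,v)$ isolate this type, where $\rho$ has parameters in $N$. Then $\rho(\bar a,\C)$ is a nonempty subset of $D \setminus N$. It misses the infinite set $D \cap N$, so by strong minimality it is finite, say of size $k$. Define
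\[
X_0 = \{\bar x \in X : |\rho(\bar x,\C) \cap D| = k\}, \qquad
R = \{(\bar x,e) \in X_0 \times D : \C \models \rho(\bar x,e)\}.
\]
Clause (2) holds by definition. The set $X \setminus X_0$ is $N$-definable and omits $\bar a$, and so does $R_e$ for each $e \in D \cap N$. This gives (1), and gives (3) for $e \in N$.

The infinitely many elements $e \in D \setminus N$ all have the same type over $N$, so their fibers $R_e$ have the same rank. If this rank were $\alpha$, each such fiber would have a complement of smaller rank in $X$. Then any $k+1$ of them would have a common point, contrary to (2).
\end{proof}

\section{Main Theorem}

\begin{theorem}
\label{main}
Let $T$ be an uncountably categorical $L$-theory, and let $\theta(v,\bar w)$ and $\varphi(\bar x,\bar y)$ be $L$-formulas. There are polynomials $F_1,\ldots,F_r \in \mathbb{Q}[t]$ and $L$-formulas $\pi_1(\bar y,\bar w),\ldots,\pi_r(\bar y,\bar w)$ such that, for every pseudofinite ultraproduct $M \models T$, every $\bar d \in M^{|\bar w|}$ with $D = \theta(M,\bar d)$ strongly minimal, and every $\bar b \in M^{|\bar y|}$:
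\begin{enumerate}
\item $|\varphi(M,\bar b)| = F_i(|D|)$ for some $i$;
\item for each $i$, we have $|\varphi(M,\bar b)| = F_i(|D|)$ if and only if $M \models \pi_i(\bar b,\bar d)$;
\item if $M \models \pi_i(\bar b,\bar d)$, then $\deg F_i = \MR(\varphi(M,\bar b))$.
\end{enumerate}
\end{theorem}

If $T$ is not pseudofinite there is no such $M$, so we assume that it is. We first treat a single definable set. Lemmas \ref{cover} and \ref{double} count it in terms of sets of smaller rank, and the same identity \eqref{eq}, applied to its subsets, shows that the degree is correct. The theorem will then follow by compactness.

\begin{proposition}
\label{count}
Fix a strongly minimal set $D \subseteq \C$. Every definable set $X$ is counted, and $\deg P_X = \MR(X)$.
\end{proposition}
\begin{proof}
We use induction on the ordinal $\alpha = \MR(X)$. Finite sets are handled by Lemma \ref{basic}(2), so let $\alpha > 0$. By Lemma \ref{basic}(3), it suffices to prove the claim for each piece of a finite definable partition of $X$, and pieces of smaller rank are handled by induction. So by (R1) and Lemma \ref{cover}, we may assume that there is a definable $R \subseteq X \times D$ whose fibers have rank less than $\alpha$ and cover each point of $X$ exactly $k \geq 1$ times.

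The fibers are counted by induction. By Lemma \ref{double}, $X$ is counted and \eqref{eq} holds for some $G$ and $E$. It remains to find the degree.

The set $Z = X \setminus \bigcup_{e \in E} R_e$ has rank $\alpha$. In particular it is nonempty, so some $R_e$ with $e \notin E$ is nonempty, and $G \neq 0$. Let $s = \deg G$. By induction, $\MR(R_e) = s < \alpha$ for all $e \in D \setminus E$. If $\alpha = s+1$, then the first term on the right of \eqref{eq} has degree $\alpha$ and the others have smaller degree, so we are done.

Suppose instead that $\alpha > s+1$. By (R3), $Z$ has pairwise disjoint definable subsets $Y_0, Y_1, \ldots$ of rank $s+1$, and by induction $\deg P_{Y_i} = s+1$. Apply Lemma \ref{double} to $Y_i$ and $R \cap (Y_i \times D)$. The fibers $Y_i \cap R_e$ have rank at most $s$, being empty for $e \in E$, so they are counted by polynomials of degree at most $s$. The right side of \eqref{eq} can therefore have degree $s+1$ only if the polynomial shared by cofinitely many of these fibers has degree $s$. Hence, for each $i$,
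\[
\MR(Y_i \cap R_e) = s \quad \text{for all but finitely many } e \in D.
\]
As $D$ is uncountable, one $e \in D \setminus E$ works for all $i$. Then $R_e$ has infinitely many disjoint definable subsets of rank $s$, contradicting $\MR(R_e) = s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Fact \ref{blfact}(3), strong minimality of $\theta(v,\bar w)$ is expressed by a set $\Sigma(\bar w)$ of $L$-formulas. These say that $\theta(v,\bar w)$ has infinitely many solutions and, for each $L$-formula $\psi(v,\bar z)$, that no instance of $\psi$ splits these solutions into two infinite sets.

Let $\bar b,\bar d$ be tuples from $\C$ with $\C \models \Sigma(\bar d)$. By Proposition \ref{count} for $\theta(\C,\bar d)$ and Lemma \ref{cert}, the pair $(\bar b,\bar d)$ satisfies a certificate of some polynomial for $\varphi$. By compactness there are finitely many certificates $\pi_1,\ldots,\pi_r$, of polynomials $F_1,\ldots,F_r$, such that
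\[
T \cup \Sigma(\bar w) \vdash \pi_1(\bar y,\bar w) \vee \cdots \vee \pi_r(\bar y,\bar w).
\]
A disjunction of certificates of one polynomial is again a certificate, so we may take the $F_i$ to be distinct.

Now let $M$, $\bar d$, $D$ and $\bar b$ be as in the theorem. Then $M \models \pi_i(\bar b,\bar d)$ for some $i$. For any such $i$, \L o\'s's theorem and the definition of a certificate give $|\varphi(M,\bar b)| = F_i(|D|)$. Distinct rational polynomials take distinct values at the infinite hyperreal $|D|$, so this equation holds for no other index. This proves (1) and (2).

For (3), let $(\bar b^*,\bar d^*)$ realize $\operatorname{tp}(\bar b,\bar d)$ in $\C$. By Lemma \ref{cert}, $F_i$ counts $\varphi(\C,\bar b^*)$ with respect to the strongly minimal set $\theta(\C,\bar d^*)$. By Lemma \ref{basic}(1) and Proposition \ref{count}, $\deg F_i = \MR(\varphi(\C,\bar b^*)) = \MR(\varphi(M,\bar b))$.
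\end{proof}

\section{Additional Results}

Let $T$ be uncountably categorical and pseudofinite, and fix a strongly minimal set $D = \theta(\C,\bar d)$. Since certificates refer to finite structures, the proof gives a finite form of the theorem directly. This is the statement behind Van Abel's application to exact classes \cite[Proposition 5.5]{vanabel}; see \cite{amsw} for that framework.

\begin{corollary}
Given $\varphi(\bar x,\bar y)$, let $F_i$ and $\pi_i$ be as in the proof of Theorem \ref{main}. There is a consequence $\sigma$ of $T$ such that every finite $A \models \sigma$ contains a tuple $\bar d_A$ for which the formulas $\pi_i(\bar y,\bar d_A)$ partition $A^{|\bar y|}$, and $|\varphi(A,\bar b)| = F_i(|\theta(A,\bar d_A)|)$ whenever $A \models \pi_i(\bar b,\bar d_A)$.
\end{corollary}
\begin{proof}
Let $\sigma$ say that for some $\bar w$, every $\bar y$ satisfies exactly one $\pi_i(\bar y,\bar w)$. It holds in $\C$, with witness $\bar d$, by the choice of the $\pi_i$ and the uniqueness of counting polynomials. The equation holds because $\pi_i$ is a certificate.
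\end{proof}

Finally we recover, for pseudofinite $T$, the properties of Morley rank assumed in the original proof. They are classical and hold without pseudofiniteness \cite{baldwin,zilberbook}.

\begin{corollary}
Morley rank in $T$ is finite and definable. If $f : X \to Y$ is a definable surjection between nonempty sets and all its fibers have rank $s$, then $\MR(X) = \MR(Y) + s$.
\end{corollary}
\begin{proof}
Finiteness follows from Proposition \ref{count}. The set of $\bar b$ with $\MR(\varphi(\C,\bar b)) = m$ is defined by the disjunction of the $\pi_i(\bar y,\bar d)$ with $\deg F_i = m$. It is invariant under automorphisms, so it is $\emptyset$-definable.

For the last claim, use Proposition \ref{count}, Lemma \ref{cert} and compactness to partition $Y$ into finitely many definable sets $Y_j$, on each of which a single certificate applies to the fibers of $f$. The corresponding polynomials $G_j$ have degree $s$, and $P_X = \sum_j G_j P_{Y_j}$. Leading coefficients are positive, so $\deg P_X = \deg P_Y + s$.
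\end{proof}

\end{document}
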